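\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}

\title{Asymptotic Syzygies in Products of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\reg}{reg}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\begin{document}

\maketitle

\section*{Introduction}

This paper determines the asymptotic shape of the multigraded minimal free resolution of a smooth variety in a product of projective spaces, when each factor of the embedding becomes more positive at its own rate. The question was posed by Ein and Lazarsfeld as Problem 7.10 of \cite{EL}.

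Throughout, $X$ is a smooth complex projective variety of dimension $n\geq 1$. Fix divisors $B,P_1,\dots,P_m$ and ample divisors $A_1,\dots,A_m$ on $X$, and put
\[L_i=d_iA_i+P_i,\qquad V_i=H^0(X,L_i),\qquad N_i=\dim V_i.\]
All constants below depend only on the fixed data. We write $d\gg0$ to mean that $\min_i d_i$ is large; no relation among the $d_i$ is assumed. For $d\gg0$ we have an embedding
\[X\hookrightarrow \P(V_1)\times\dots\times\P(V_m).\]
The Cox ring of the product is the $\mathbb{Z}^m$-graded ring $S=\operatorname{Sym}(V_1\oplus\dots\oplus V_m)$. Writing $b\cdot L=\sum b_iL_i$, consider the $S$-module
\[R=\bigoplus_{b\in\N^m}H^0(X,B+b\cdot L),\]
which for $B=0$ and $d\gg0$ is the multihomogeneous coordinate ring of $X$. Given $a\in\N^m$, let $|a|=\sum a_i$ and
\[K_{a,q}=\operatorname{Tor}^S_{|a|-q}(R,\mathbb{C})_a.\]
This is the space of minimal syzygies of multidegree $a$ and weight $q$: the $p$-th module in the minimal free resolution of $R$ is $\bigoplus_aK_{a,|a|-p}\otimes S(-a)$. For $d\gg0$ it vanishes unless $0\leq q\leq n+1$ and $a$ lies in the box
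\[\Pi=\{a\in\N^m \ : \ a_i\leq N_i \textnormal{ for all } i\}.\]

The case $m=1$ is well understood.
\begin{itemize}
\item For $1\leq q\leq n$, Ein and Lazarsfeld \cite{EL} proved that $K_{a,q}\neq0$ for almost all $a\in\Pi$. Park \cite{P1,P2} showed that the non-vanishing begins at $a$ of order $d^{q-1}$. When $q=1$ or $H^{q-1}(X,B)=0$, he showed that it ends at $N_1-a$ of order $d^{n-q}$.
\item For $q=0$ and $q=n+1$, the number of $a$ with $K_{a,q}\neq0$ stays bounded \cite[\S5]{EL}.
\end{itemize}
Ein and Lazarsfeld ask what happens for $m\geq2$, and whether there is multigraded behavior that is not a formal consequence of the case $m=1$. They remark that even Green's theorem for curves had not been studied in this setting. Two later papers are related. Cobb \cite{C} bounds the multigraded regularity of curves in products of projective spaces. Bruce \cite{B} studies singly graded syzygies of $\P^{n_1}\times\P^{n_2}$ under semi-ample growth, which is the kind of growth that arises here if one forgets the multigrading.

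Our first result concerns the middle weights.

\begin{thmA}
Fix $1\leq q\leq n$. There are constants $C,c>0$ such that the following hold for $d\gg0$.
\begin{enumerate}[\rm(i)]
\item $K_{a,q}\neq0$ whenever
\[a_i\geq Cd_i^{\,q-1}\ \textnormal{ for at least one } i,\qquad a_j\leq N_j-Cd_j^{\,n-q}\ \textnormal{ for every } j.\]
\item If $q\geq2$ and $a_i\leq cd_i^{\,q-1}$ for every $i$, then $K_{a,q}=0$.
\item Suppose that $q\leq n-1$, and that $q=1$ or $H^{q-1}(X,B)=0$. If $a_j\geq N_j-cd_j^{\,n-q}$ for every $j$ with $d_j\geq c\max_id_i$, then $K_{a,q}=0$.
\end{enumerate}
\end{thmA}

Thus each of these weights occurs in all but a proportion $O(1/\min d_i)$ of the multidegrees in $\Pi$. The place where weight $q\geq2$ first appears is governed by $\max_i a_i/d_i^{q-1}$, however far apart the $d_i$ may be.

The second result concerns the extreme weights. In weight $n+1$ the picture for $m\geq2$ is quite different from the one for $m=1$.

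\begin{thmB}
Let $d\gg0$, put $g=h^n(X,B)$, and number the factors so that $N_1\leq\dots\leq N_m$.
\begin{enumerate}[\rm(i)]
\item $K_{a,0}\neq0$ if and only if $|a|<h^0(X,B)$.
\item If $g=0$, then $K_{a,n+1}=0$ for all $a$. If $g>0$ and $K_{a,n+1}\neq0$, then
\begin{equation}\label{top}
a_1+\dots+a_i>N_i-g\quad\textnormal{for some } i.
\end{equation}
When $g>0$ and $H^0(X,L_i-L_j)\neq0$ for all $j<i$, the converse holds for every $a\in\Pi$.
\item If $g>0$, the proportion of $a\in\Pi$ with $K_{a,n+1}\neq0$ lies between two positive constant multiples of $\max_{1\leq i\leq m}N_{i-1}/N_i$, where $N_0=1$.
\end{enumerate}
\end{thmB}

So when $g>0$, syzygies of weight $n+1$ fill a positive proportion of the box exactly when two of the $d_i$ remain comparable. As an illustration, let $X$ be a K3 surface, let $B=0$, and take $L_1=\dots=L_m$, with $N$ sections each.
\begin{itemize}
\item Weights $1$ and $2$ occur in almost every multidegree in $\Pi$.
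\item Weight $3$ occurs in multidegree $a\in\Pi$ precisely when $|a|\geq N$.
\end{itemize}
For $m=1$ the last condition singles out one entry of the Betti table. In general it holds on a part of the box whose proportion tends to $1-1/m!$.

Two finer questions are left open. Theorem A does not cover every multidegree in the thin layers along the upper faces of $\Pi$, where the answer depends on the ratios of the $d_i$ (see \S\ref{faces}). Also, without the hypothesis on $L_i-L_j$, we find the size of the region of weight $n+1$ but not its exact boundary.

For non-vanishing we write down a Koszul cycle from the equations of one subscheme, and detect it on the linear span of a second. Detection on secant spaces is due to Ein and Lazarsfeld \cite{EL}, and explicit monomial cycles appear in \cite{EEL}. Our secant spaces are spanned by a subscheme independent of $d$, as are those of Zhou \cite{Z} for adjoint $B$. For vanishing we apply Park's argument on projective space \cite{P1} to tensor products, and reduce to that case in the manner of Raicu \cite{R}. The added difficulty is that the $L_i$ are not multiples of one divisor and may have very different sizes. Theorem B rests on an argument with general points, which for $m=1$ goes back to Green \cite{G}. The proofs occupy \S1. In \S2 we specialize to projective space and to curves, where we obtain a multigraded form of Green's theorem.

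\section{Proof of the main results}

We begin by expressing $K_{a,q}$ as sheaf cohomology. Put $V=V_1\oplus\dots\oplus V_m$, and let $M_i$ be the kernel of the evaluation map $V_i\otimes\O_X\ra\O_X(L_i)$. For $a\in\N^m$ write
\[\wedge^aV=\bigotimes_i\wedge^{a_i}V_i,\qquad \wedge^aM=\bigotimes_i\wedge^{a_i}M_i,\qquad Q_a=(\wedge^aV\otimes\O_X)/\wedge^aM.\]
By Kodaira vanishing, the following condition holds for $d\gg0$:
\begin{equation}\label{standing}
\textnormal{each $L_i$ is globally generated, and $H^j(X,B+b\cdot L)=0$ for $j>0$, $0\neq b\in\N^m$.}
\end{equation}

\begin{prop}\label{cohomology}
Assume \eqref{standing}. Then
\[K_{a,0}=H^0(\wedge^aM(B)),\qquad K_{a,1}=\ker\big(H^1(\wedge^aM(B))\ra\wedge^aV\otimes H^1(B)\big),\]
and $K_{a,q}=H^{q-1}(Q_a(B))$ for $q\geq2$.
\end{prop}

\begin{proof}
For each $i$ the bundle $\wedge^{a_i}M_i$ has the right resolution
\[\wedge^{a_i}V_i\otimes\O_X\ra\wedge^{a_i-1}V_i\otimes\O_X(L_i)\ra\dots\ra\O_X(a_iL_i).\]
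The tensor product of these, twisted by $B$, is a resolution $\mathcal{C}^\bullet$ of $\wedge^aM(B)$ with
\[\mathcal{C}^q=\bigoplus_{|b|=q}\wedge^{a-b}V\otimes\O_X(B+b\cdot L).\]
Its complex of global sections is the part of multidegree $a$ of the Koszul complex of $R$, so the $q$-th cohomology of that complex is $K_{a,q}$. By \eqref{standing}, $\mathcal{C}^1\ra\mathcal{C}^2\ra\cdots$ is an acyclic resolution of $Q_a(B)$. All three assertions follow.
\end{proof}

In particular $K_{a,q}=0$ if $q>n+1$ or $a\notin\Pi$. For $q\geq1$ we also get
\begin{equation}\label{inclusion}
K_{a,q}\subseteq H^q(X,\wedge^aM(B))\quad\textnormal{if $q=1$ or $H^{q-1}(X,B)=0$,}
\end{equation}
with equality if in addition $H^q(X,B)=0$.

We turn to non-vanishing. Fix $1\leq q\leq n$ and a very ample divisor $H$ on $X$. Let $Z\subset X$ be a closed subscheme of dimension $q-1$, and let $f_1,\dots,f_q$ be sections of an ample divisor $G$ with no common zero on $Z$. The sets $\{f_k\neq0\}$ then form an affine cover of $Z$, and each $h\in H^0(X,B+qG)$ gives a \v{C}ech class
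\[\Big[\frac{h}{f_1\cdots f_q}\Big]\in H^{q-1}(Z,B).\]

\begin{defn}\label{linked}
Let $Y\subset X$ be a subscheme of codimension $q$, disjoint from $Z$, cut out by sections $y_1,\dots,y_q$ of an ample divisor $G$. We call $(Y,Z)$ a \emph{linked pair} of weight $q$ if there are $\delta\in H^0(X,B+qG)$ and a linear functional $\lambda$ on $H^{q-1}(Z,B)$ with
\[\lambda\Big[\frac{\delta}{y_1\cdots y_q}\Big]\neq0.\]
When $q=1$ we also require $\lambda$ to vanish on the image of $H^0(X,B)$.
\end{defn}

\begin{lem}\label{exist}
Linked pairs of weight $q$ exist.
\end{lem}

\begin{proof}
Let $Z$ be a smooth complete intersection of $n+1-q$ divisors in $|kH|$, with $k$ large. If $q\geq2$, then $H^{q-1}(Z,B)\neq0$ by adjunction and Serre duality. If $q=1$, then $Z$ has more than $h^0(X,B)$ points. In both cases there is a nonzero $\lambda$ of the required kind. Take general $x_1,\dots,x_q\in H^0(X,H)$. A class not killed by $\lambda$ can be written as $[\delta/(x_1\cdots x_q)^l]$ with $\delta\in H^0(Z,B+qlH)$, and after increasing $l$ we may lift $\delta$ to $X$. Put $y_k=x_k^l$ and $G=lH$.
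\end{proof}

Fix a linked pair, and let $U_j=\sum_ky_kH^0(X,L_j-G)\subseteq V_j$. Since $Y$ and $Z$ are disjoint and do not depend on $d$, Serre vanishing gives the following for $d\gg0$ and all $j$:
\begin{equation}\label{serre}
\begin{gathered}
L_j-G\textnormal{ is globally generated},\qquad \dim U_j=N_j-h^0(Y,L_j),\\
U_j\ra H^0(Z,L_j)\textnormal{ is surjective}.
\end{gathered}
\end{equation}

\begin{prop}\label{nonvanishing}
Assume \eqref{serre}. If $a_i\geq h^0(Z,L_i)$ for some $i$, and $a_j\leq N_j-h^0(Y,L_j)$ for every $j$, then $K_{a,q}\neq0$.
\end{prop}

\begin{proof}
Take general $s_1,\dots,s_q\in H^0(X,L_i-G)$ and put $f_k=y_ks_k\in U_i$. For $J\subseteq\{1,\dots,q\}$, the locus in $Z$ where $y_k=0$ for all $k\in J$ has dimension less than $q-|J|$, because $G$ is ample and $Y\cap Z=\emptyset$. The $s_k$ with $k\notin J$ therefore have no common zero on this locus. Hence $f_1,\dots,f_q$ have no common zero on $Z$. As $L_i$ is ample and $\dim Z=q-1$, their restrictions to $Z$ are linearly independent.

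Define a functional $\xi$ on $R$ by
\[\xi(h)=\lambda\Big[\frac{h}{f_1\cdots f_q}\Big]\qquad\textnormal{for } h\in H^0(X,B+qL_i),\]
and by zero on all other graded pieces. Then $\xi(vR)=0$ if $v\in V_j$ with $j\neq i$, if $v\in H^0(\I_Z(L_i))$, or if $v=f_k$. In the last case the cocycle is a coboundary when $q\geq2$, and it comes from $H^0(X,B)$ when $q=1$. The cover $\{f_k\neq0\}$ refines the cover $\{y_k\neq0\}$, so
\begin{equation}\label{value}
\xi(\delta s_1\cdots s_q)=\lambda\Big[\frac{\delta}{y_1\cdots y_q}\Big]\neq0.
\end{equation}

By the hypotheses on $a$, there are subspaces $U_j'\subseteq U_j$ of dimension $a_j$ such that $U_i'$ contains $f_1,\dots,f_q$ and maps onto $H^0(Z,L_i)$. Put $p=|a|-q$, and choose a homogeneous basis $f_1,\dots,f_q,e_1,\dots,e_p$ of $U'=\bigoplus U_j'$. We can extend it to a basis of $V$ using vectors in $H^0(\I_Z(L_i))$ and in the $V_j$ with $j\neq i$. Then $\xi(vR)=0$ for every basis vector $v$ other than $e_1,\dots,e_p$. Let $\Phi:\wedge^pV\otimes R\ra\mathbb{C}$ take the coefficient of $e_1\wedge\dots\wedge e_p$ and apply $\xi$ to it. For a Koszul boundary, this coefficient lies in the sum of the submodules $vR$ just considered. So $\Phi$ kills boundaries.

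Now choose linear maps $\theta_k:U_j'\ra H^0(X,L_j-G)$, for all $j$ and $1\leq k\leq q$, such that $u=\sum_ky_k\theta_k(u)$ for all $u$. We may arrange that $\theta_k(f_k)=s_k$ and $\theta_k(f_l)=0$ for $l\neq k$. Regard all sections as rational functions, and let $\iota_k$ be contraction with $\theta_k$ on $\wedge^\bullet U'\otimes\mathbb{C}(X)$. The $\iota_k$ anticommute and have square zero, and the Koszul differential is $\sum y_k\iota_k$. Consequently
\[z=\delta\cdot\iota_q\cdots\iota_1(f_1\wedge\dots\wedge f_q\wedge e_1\wedge\dots\wedge e_p)\]
is a cycle. Each $\iota_k$ replaces a factor in some $V_j$ by a section of $L_j-G$, and $\delta$ is a section of $B+qG$. Thus $z$ lies in $(\wedge^pV\otimes R)_a$. Its coefficient of $e_1\wedge\dots\wedge e_p$ is $\delta s_1\cdots s_q$, so $\Phi(z)\neq0$ by \eqref{value}, and $z$ is not a boundary.
\end{proof}

Next we prove the vanishing statements. Let $\mathcal{M}_e$ be the kernel of the evaluation map of $\O_{\P^\nu}(e)$. By a \emph{wedge product of length $w$} we mean a bundle $\bigotimes_l\wedge^{w_l}\mathcal{M}_e$ with $\sum w_l=w$. The proof of the next lemma is Park's argument \cite{P1}, which applies equally well with several tensor factors.

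\begin{lem}\label{park}
Let $\nu\geq1$ and $k\geq e\geq1$, and let $\E$ be a wedge product of length $w$ on $\P^\nu$. If $H^s(\P^\nu,\E(k))\neq0$ for some $s\geq1$, then $w>(e/\nu)^s$.
\end{lem}

\begin{proof}
View $\P^\nu$ as the space of binary forms of degree $\nu$. The pairs consisting of a form and one of its roots make up a divisor of bidegree $(1,\nu)$ in $\P^\nu\times\P^1$, isomorphic to $\P^{\nu-1}\times\P^1$. Its projection $\sigma$ to $\P^\nu$ is finite, and $\sigma^*\O(1)=\O(1)\boxtimes\O(1)$.

Twisting the ideal sequence of this divisor by $\O(0,\nu-1)$ and pushing forward to $\P^\nu$ gives $\sigma_*(\O\boxtimes\O(\nu-1))=\O^{\oplus\nu}$. Twisting it by $\O(e,0)$ and pushing forward to $\P^1$ gives
\[0\ra H^0(\O_{\P^\nu}(e-1))\otimes\O(-\nu)\ra H^0(\O_{\P^\nu}(e))\otimes\O\ra H^0(\O_{\P^{\nu-1}}(e))\otimes\O(e)\ra0.\]
If $\mathcal{M}_e'$ denotes the kernel bundle on $\P^{\nu-1}$, we obtain an exact sequence
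\[0\ra H^0(\O_{\P^\nu}(e-1))\otimes\big(\O\boxtimes\O(-\nu)\big)\ra\sigma^*\mathcal{M}_e\ra\mathcal{M}'_e\boxtimes\O(e)\ra0.\]
So $\sigma^*(\E(k))\otimes(\O\boxtimes\O(\nu-1))$ has nonzero $H^s$, and it has a filtration with quotients
\[\E'(k)\boxtimes\O\big(k+\nu-1+je-\nu(w-j)\big),\]
where $\E'$ is a wedge product of length $j\leq w$ on $\P^{\nu-1}$. One of these quotients has nonzero $H^s$.

We use the K\"unneth formula and induction on $\nu$. If $H^s(\E'(k))\neq0$, then $\nu\geq2$ and $w\geq j>(e/\nu)^s$. Otherwise $H^{s-1}(\E'(k))\neq0$ and the degree on $\P^1$ is at most $-2$, which forces $w>(j+1)e/\nu$. This settles the case $s=1$. For $s\geq2$ we have $j>(e/\nu)^{s-1}$ by induction, and the lemma follows.
\end{proof}

Embed $X$ in $\P^\nu$ by $H$, and let $\reg$ denote Castelnuovo--Mumford regularity with respect to $H$. For a globally generated divisor $G$, write $M_G$ for the kernel of its evaluation map. Part (i) of the next lemma is standard; compare \cite{A}.

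\begin{lem}\label{regularity}
There is an integer $\rho\geq1$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\reg(F\otimes F')\leq\reg F+\reg F'+\rho$ for all vector bundles $F,F'$ on $X$.
\item If $G-\rho H$ is nef, then $\O_X(G)$ is $0$-regular and $\reg M_G\leq\rho$.
\item For $d\gg0$ one has $\reg(\wedge^kM_i)\leq\rho d_i$ for all $i$ and $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\rho_0=\max(1,\reg\O_X)$. If $F$ is $k$-regular, then by Mumford's theorem \cite[Thm.~1.8.5]{L} the map $H^0(F(k))\otimes\O_X(-k)\ra F$ is surjective with $(k+\rho_0)$-regular kernel. So $F$ has a left resolution whose $j$-th term is a sum of copies of $\O_X(-k-j\rho_0)$. Tensoring it with $F'$ shows that any $\rho\geq n\rho_0$ works.

(ii) The first claim follows from Kodaira vanishing. It implies that $G$ is globally generated and has no higher cohomology, whence
\[H^j(X,M_G(tH))=H^j\big(X\times X,\I_\Delta\otimes(\O_X(tH)\boxtimes\O_X(G))\big).\]
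By Fujita's vanishing theorem \cite[Thm.~1.4.35]{L}, there is a $t_0$ such that this group vanishes for $j>0$ whenever $t\geq t_0$ and $G-t_0H$ is nef.

(iii) The bundle $\wedge^kM_i$ has a left resolution with terms $\wedge^{k+j}V_i\otimes\O_X(-jL_i)$, $j\geq1$. Hence $\wedge^kM_i(tH)$ has no higher cohomology once $tH-K_X-jL_i$ is ample for $1\leq j\leq n$. This holds when $t$ exceeds a fixed multiple of $d_i$.
\end{proof}

To handle $d_i$ of different sizes, we separate the largest ones from the rest. The remaining factors then cost only a small twist, whatever exterior powers of them occur.

\begin{prop}\label{key}
Let $B'$ be a fixed divisor. There is a constant $c>0$ with the following property. For $d\gg0$ there is a nonempty set $T\subseteq\{1,\dots,m\}$, with $d_i\geq c\max_jd_j$ for $i\in T$, such that
\[H^s\big(X,\wedge^aM(B'+b\cdot L)\big)=0\]
whenever $1\leq s\leq n$ and $a,b\in\N^m$ satisfy $a_i\leq cd_i^{\,s}$ for all $i\in T$ and $b_i>0$ for some $i\in T$.
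\end{prop}

\begin{proof}
Fix a rational $0<\epsilon<1$ such that every $A_i-3\epsilon H$ is ample, and put $\Lambda=m\rho/\epsilon$. Number the factors so that $d_1\leq\dots\leq d_m$. Let $t\geq2$ be the largest index with $d_t\geq\Lambda d_{t-1}$, and let $t=1$ if there is none. Put $T=\{t,\dots,m\}$, $D=d_t$ and $e=\lfloor\epsilon D\rfloor$. Then
\[D\leq d_i\leq\Lambda^mD\quad(i\in T),\qquad d_j\leq D/\Lambda\quad(j\notin T).\]
For $d\gg0$ we have $e\geq\max(\epsilon D/2,\ 2\rho,\ \nu+1+m\rho)$. So we can fix $c\leq\Lambda^{-m}$, independent of $d$, so small that the hypothesis on $a$ implies
\begin{equation}\label{length}
\sum_{i\in T}a_i\leq(e/\nu)^s.
\end{equation}

Let $F=\big(\bigotimes_{j\notin T}\wedge^{a_j}M_j\big)(B'+b\cdot L)$. Since $b_i>0$ for some $i\in T$, Kodaira vanishing gives $\reg\O_X(B'+b\cdot L)\leq-3e$ for $d\gg0$. By Lemma \ref{regularity},
\[\reg F\leq-3e+m(\rho D/\Lambda+\rho)\leq-2e+1+m\rho\leq-e-\nu.\]

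For $i\in T$ put $G_i=L_i-eH$ and $W_i=H^0(X,G_i)\otimes H^0(\P^\nu,\O(e))$. For $d\gg0$ the divisor $G_i-\rho H$ is nef. So $G_i$ is $0$-regular, and $W_i\ra V_i$ is surjective. The kernel $\widetilde M_i$ of $W_i\otimes\O_X\ra\O_X(L_i)$ is therefore the direct sum of $M_i$ and a trivial bundle. Factoring this map through $H^0(G_i)\otimes\O_X(eH)$ yields
\[0\ra H^0(G_i)\otimes\mathcal{M}_e|_X\ra\widetilde M_i\ra M_{G_i}(eH)\ra0.\]
It follows that $\wedge^aM(B'+b\cdot L)$ is a direct summand of a bundle having a filtration with quotients $\E\otimes F'$. Here $\E$ is a wedge product on $\P^\nu$ of length at most $\sum_{i\in T}a_i$, and
\[F'=F\otimes\bigotimes_{i\in T}\wedge^{k_i}\big(M_{G_i}(eH)\big)\]
for some $k_i\geq0$. It is enough to show that $H^s(\E\otimes F')=0$.

By Lemma \ref{regularity} and the inequality $e\geq2\rho$, tensoring with $M_{G_i}(eH)$ does not increase regularity. Exterior powers are summands of tensor powers, so $\reg F'\leq-e-\nu$. As a sheaf on $\P^\nu$, $F'$ then has a left resolution whose $j$-th term is a sum of copies of $\O(e+\nu-j)$ \cite[Prop.~1.8.8]{L}. By \eqref{length}, Lemma \ref{park} and the inequality $e\geq\nu$, we have $H^{s+j}(\E(e+\nu-j))=0$ for $0\leq j\leq\nu$. This gives the required vanishing.
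\end{proof}

\begin{proof}[Proof of Theorem A]
Part (i) follows from Lemma \ref{exist} and Proposition \ref{nonvanishing}, since $\dim Z=q-1$ and $\dim Y=n-q$.

For (ii) we show by induction on $m$ that $H^{q-1}(Q_a(B))=0$. When $m=0$ the bundle $Q_a$ is zero. Take $T$ as in Proposition \ref{key} with $B'=B$, and write $a=a'+a''$, where $a''$ is supported on $T$ and $a'$ on its complement. There is an exact sequence
\[0\ra\wedge^{a'}M\otimes Q_{a''}\ra Q_a\ra Q_{a'}\otimes\wedge^{a''}V\ra0.\]
The sequences $0\ra\wedge^kM_i\ra\wedge^kV_i\otimes\O_X\ra\wedge^{k-1}M_i(L_i)\ra0$ filter the left-hand term. The quotients are the bundles $\wedge^{a-b}M(b\cdot L)$, with $0\neq b\in\{0,1\}^m$ supported on $T$. After twisting by $B$, these have no $H^{q-1}$ by Proposition \ref{key}. The right-hand term is handled by the induction hypothesis for the factors outside $T$. Only finitely many sets of factors can occur, so one constant $c$ serves for all of them.

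For (iii), by \eqref{inclusion} it suffices to show that $H^q(\wedge^aM(B))=0$. We may assume that $w_j=N_j-1-a_j$ is non-negative for all $j$, since otherwise $\wedge^aM=0$. The bundle $M_j$ has rank $N_j-1$ and determinant $\O_X(-L_j)$. So our group is Serre dual to
\[H^{n-q}\big(X,\wedge^wM(K_X-B+L_1+\dots+L_m)\big),\]
and this vanishes by Proposition \ref{key} with $B'=K_X-B$.
\end{proof}

It remains to treat the extreme weights. Assume \eqref{standing}, and recall that $g=h^0(X,K_X-B)$. By Proposition \ref{cohomology} and Serre duality, $K_{a,n+1}$ is dual to $H^0(Q_a^*(K_X-B))$. Writing $\wedge^aM_x\subseteq\wedge^aV$ for the fibre at $x$, we identify the latter space with
\[\mathcal{T}_a=\big\{\tau:\wedge^aV\ra H^0(K_X-B)\ \ \big|\ \ \tau(v)(x)=0\textnormal{ for all } x\in X,\ v\in\wedge^aM_x\big\}.\]

\begin{prop}\label{topvanishing}
If $a_1+\dots+a_i\leq N_i-g$ for every $i$, then $\mathcal{T}_a=0$.
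\end{prop}

\begin{proof}
Let $\Gamma$ be a set of $|a|+g$ general points of $X$. Any subset with at most $N_i$ points imposes independent conditions on $V_i$, and no nonzero section of $K_X-B$ vanishes at $g$ points of $\Gamma$. We claim that if $\Gamma'\subseteq\Gamma$ has $g+a_1+\dots+a_i$ points, then $\bigotimes_{j\leq i}\wedge^{a_j}V_j$ is spanned by decomposable tensors whose factors have at least $g$ common zeros in $\Gamma'$.

For $i=0$ there is nothing to prove. For $i>0$ we have $|\Gamma'|\leq N_i$, so $V_i$ has a basis each member of which is nonzero at no more than one point of $\Gamma'$. Any $a_i$ members of this basis vanish on a common subset of $\Gamma'$ with $g+a_1+\dots+a_{i-1}$ points. Applying the claim for $i-1$ to that subset completes the induction.

Now take $i=m$ and $\Gamma'=\Gamma$. If $\tau\in\mathcal{T}_a$ and $v$ is one of the spanning tensors, then $\tau(v)$ vanishes at $g$ points of $\Gamma$. Hence $\tau=0$.
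\end{proof}

\begin{prop}\label{topnonvanishing}
Suppose that $g>0$, that $H^0(L_i-K_X+B)\neq0$ for all $i$, and that $H^0(L_i-L_j)\neq0$ for all $j<i$. If $a\in\Pi$ satisfies \eqref{top}, then $\mathcal{T}_a\neq0$.
\end{prop}

\begin{proof}
If $0\neq\tau\in\mathcal{T}_b$ and $b_j<N_j$, then $\psi\wedge\tau\neq0$ for some $\psi\in V_j^*$, and $\psi\wedge\tau$ again satisfies the vanishing condition at every $x$. So it is enough to find $b\leq a$ with $\mathcal{T}_b\neq0$. Let $i$ be the least index for which \eqref{top} holds. Put $b_j=a_j$ for $j<i$ and $b_j=0$ for $j>i$, and define $b_i$ by $|b|=N_i-g+1$. The hypotheses give $g\leq N_1\leq\dots\leq N_m$, so $1\leq b_i\leq a_i$.

For $j<i$, embed $V_j$ in $V_i$ by multiplying with a nonzero section of $L_i-L_j$. This carries $M_j$ into $M_i$. Let $\omega_1,\dots,\omega_g$ be a basis of $H^0(K_X-B)$, and let $u$ be a nonzero section of $L_i-K_X+B$. The element
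\[\zeta=\sum_{k=1}^g(-1)^k\,(u\omega_1\wedge\dots\wedge\widehat{u\omega_k}\wedge\dots\wedge u\omega_g)\otimes\omega_k\]
is killed by the Koszul differential, so it is a section of $\wedge^{g-1}M_i(K_X-B)$. For $v_j\in\wedge^{b_j}V_j$, set
\[\tau(v_1\otimes\dots\otimes v_i)=v_1\wedge\dots\wedge v_i\wedge\zeta\ \in\ \wedge^{N_i}V_i\otimes H^0(K_X-B)\cong H^0(K_X-B).\]
Then $\tau\in\mathcal{T}_b$, because $\wedge^{N_i}M_i=0$.

For $j\leq i$ we have $g-1+b_1+\dots+b_j\leq N_j$. So for $j=1,\dots,i$ in turn, we can choose $b_j$ vectors of $V_j$ that are linearly independent modulo $u\omega_2,\dots,u\omega_g$ and the vectors already chosen. On the resulting tensor, the coefficient of $\omega_1$ in the value of $\tau$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem B]
We regard an element of $\wedge^aV$ as a section on $X^{|a|}$ with $m$ groups of variables. It is alternating in the $a_j$ variables of the $j$-th group, and is a section of $L_j$ in each of them.

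(i) Put $p=|a|$. By Proposition \ref{cohomology}, $K_{a,0}$ consists of the elements $s(z_1,\dots,z_p;x)$ of $\wedge^aV\otimes H^0(B)$ that vanish on every diagonal $x=z_l$. If $s\neq0$, then fixing general $z_1,\dots,z_p$ gives a nonzero section of $B$ vanishing at $p$ general points. So $p<h^0(B)$. Conversely, suppose that $s_0,\dots,s_p\in H^0(B)$ are independent, and take nonzero $u_j\in H^0(L_j-B)$. Form the determinant of the values of the $s_k$ at $x,z_1,\dots,z_p$, and multiply it by $u_j(z_l)$ for each $j$ and each $z_l$ in the $j$-th group. The result is a nonzero element of $K_{a,0}$.

(ii) Clearly $\mathcal{T}_a=0$ when $g=0$. The rest is contained in Propositions \ref{topvanishing} and \ref{topnonvanishing}.

(iii) If $a\in\Pi$ satisfies \eqref{top} with index $i$, then $a_i>N_i-(g+m)N_{i-1}$. This gives the upper bound. If $a\in\Pi$ has $a_1=N_1$, then $\wedge^aM=0$ and so $\mathcal{T}_a\neq0$. This gives the lower bound $1/(N_1+1)$.

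Now fix $i\geq2$, and put $w_j=N_j-a_j$. Under the isomorphism $(\wedge^{a_j}V_j)^*\cong\wedge^{w_j}V_j$, restriction to $\wedge^{a_j}M_{j,x}$ becomes contraction with evaluation at $x$. Thus $\mathcal{T}_a\neq0$ as soon as there is a nonzero $\tau\in\wedge^wV$ that is killed, for every $x$, by the composition of these contractions in the groups $i-1$ and $i$.

With $\epsilon$ as in the proof of Proposition \ref{key}, let $e=\lfloor\epsilon\min(d_{i-1},d_i)\rfloor$ and $h=h^0(X,eH)$. For $j=i-1,i$ there are nonzero sections $u_j$ of $L_j-eH$. Moreover $c'N_{i-1}\leq h\leq N_{i-1}$ for a constant $c'>0$, since $N_j$ has order $d_j^n$ and $N_{i-1}\leq N_i$.

Suppose that $a\in\Pi$ has $w_{i-1}+w_i\leq h$. Take $w_{i-1}+w_i$ independent sections of $eH$, and form the determinant of their values at the variables of the groups $i-1$ and $i$. Multiply it by $u_j(z)$ for each variable $z$ of the group $j\in\{i-1,i\}$, and by a nonzero element of $\wedge^{w_j}V_j$ for each other $j$. We get a nonzero $\tau\in\wedge^wV$ that vanishes when a variable of group $i-1$ equals one of group $i$. Hence $\mathcal{T}_a\neq0$. Such $a$ make up a proportion at least
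\[\frac{h^2}{2(N_{i-1}+1)(N_i+1)}\geq\frac{c'^{\,2}}{8}\cdot\frac{N_{i-1}}{N_i}\]
of $\Pi$, which completes the proof.
\end{proof}

\section{Examples}

In the first two cases below, the propositions of \S1 apply with explicit bounds on the degrees. The third shows what can happen outside the ranges of Theorem A.

\subsection{Curves}

Let $X$ be a curve of genus $g\geq1$, let $B=0$, and let the $L_i$ have degrees $2g+1\leq\ell_1\leq\dots\leq\ell_m$. Then \eqref{standing} holds and $N_i=\ell_i+1-g$. By Proposition \ref{topvanishing}, $K_{a,2}=0$ provided that
\begin{equation}\label{green}
a_1+\dots+a_i\leq\ell_i+1-2g\quad\textnormal{for every } i.
\end{equation}
For $m=1$ and $a=p+2$, this is Green's theorem \cite{G} that a line bundle of degree at least $2g+1+p$ has property $N_p$. By Proposition \ref{topnonvanishing}, condition \eqref{green} is also necessary for $a\in\Pi$ when all the $L_i-K_X$, and all the $L_i-L_j$ with $j<i$, have sections.

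Suppose that $a\neq0$ satisfies \eqref{green}. Then $H^0(\wedge^aM)=0$, and $H^1(\wedge^aM)\ra\wedge^aV\otimes H^1(\O_X)$ is surjective. Riemann--Roch now gives the only Betti number in this multidegree:
\[\dim K_{a,1}=\Big(g-1+\sum_i\frac{a_i\ell_i}{\ell_i-g}\Big)\prod_i\binom{\ell_i-g}{a_i}\ -\ g\prod_i\binom{\ell_i+1-g}{a_i}.\]

The hypothesis on $L_i-L_j$ in Theorem B(ii) cannot be dropped. Take $g=1$ and two line bundles of the same degree $\ell$. The multidegree $a=(1,\ell-1)$ satisfies \eqref{top}. An element of $\mathcal{T}_a$ is a linear map $V_1\ra V_2$ carrying $M_1$ into $M_2$, that is, a homomorphism $\O_X(L_1)\ra\O_X(L_2)$. So $K_{a,2}\neq0$ if and only if the two bundles are isomorphic.

\subsection{Projective space}

Let $X=\P^n$ with coordinates $x_0,\dots,x_n$, let $B=0$, and let $L_i=\O(d_i)$. For $1\leq q\leq n$ put
\[Y=\{x_1=\dots=x_q=0\},\qquad Z=\{x_0^{q+1}=x_{q+1}=\dots=x_n=0\}.\]
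The class $[x_0^q/(x_1\cdots x_q)]\in H^{q-1}(Z,\O_Z)$ is nonzero, and it is non-constant when $q=1$. So $(Y,Z)$ is a linked pair, and \eqref{serre} holds once all $d_j\geq q+1$. In that case Proposition \ref{nonvanishing} gives $K_{a,q}\neq0$ whenever
\[a_i\geq\binom{d_i+q}{q}-\binom{d_i-1}{q}\ \textnormal{ for some } i,\qquad a_j\leq\binom{d_j+n}{n}-\binom{d_j+n-q}{n-q}\ \textnormal{ for all } j.\]
For $m=1$ the lower bound is the one in \cite[Thm.~6.1]{EL}.

\subsection{The upper faces of the box}\label{faces}

Keep $X=\P^n$ and $B=0$. Take $m=2$, $1\leq q\leq n-1$ and $a_2=N_2-1$. Since $\wedge^{a_2}M_2=\O(-d_2)$, the case of equality in \eqref{inclusion} gives
\[K_{a,q}=H^q\big(\P^n,\wedge^{a_1}M_1(-d_2)\big).\]
If $d\gg0$ and $d_1<cd_2$, this group vanishes for every $a_1$, by Theorem A(iii). On the other hand, fix $d_2$ and let $d_1$ grow. The same group then computes the weight $q$ syzygies of $\O(-d_2)$ with respect to $L_1$ alone, so it is nonzero for almost all $a_1$. Thus the same layer of $\Pi$ can be empty or almost full, according to which degree grows faster.

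\end{document}
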